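\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[shortlabels]{enumitem}
\usepackage[noend]{algpseudocode}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Procedure}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Avoidability without paths: existence and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph that has an induced $k$-vertex path has an avoidable one. Bonamy, Defrain, Hatzel, and Thiebaut, who proved this in 2019, asked whether some family of connected graphs containing no path has the same property. Such families are called inherent. We answer the question in the framework of Gurvich, Krnc, Milani\v{c}, and Vyalyi, by giving an inherent family of five subdivided claws. More generally, a class given by finitely many connected forbidden induced subgraphs can be defined by a finite inherent family if and only if it excludes a tree. We deduce that it is undecidable whether a finite family containing no path is inherent.

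The same method shows that, in an $n$-vertex graph, fewer than $n$ shifts move any induced $k$-vertex path into a strongly avoidable induced path with at most $2k$ vertices, and that the shifts can be found in polynomial time. The length cannot be kept equal to $k$: for every $k$ divisible by $3$, we construct a graph that has induced $k$-vertex paths, none of them strongly avoidable.

\smallskip
{\bf MSC codes (2020):} 05C75 (primary), 05C38, 05C85, 03D35 (secondary)
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $H$ be an induced subgraph of a graph $G$. A \emph{private neighbor} of a vertex $v$ of $H$ is a vertex outside $H$ whose only neighbor in $H$ is $v$. We write $N[H]$ for the set of vertices that belong to $H$ or have a neighbor in $H$.

An induced path $P$ is \emph{avoidable} if every induced path of the form $xPy$ lies on an induced cycle. Such a cycle exists exactly when some component of $G-N[P]$ contains a neighbor of $x$ and a neighbor of $y$. In this form the notion makes sense for any graph with two distinguished vertices.

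\subsection{Avoidable copies and inherent families}

We follow~\cite{beyond}. A \emph{two-rooted graph} $(H,s,t)$ is a graph $H$ with two vertices $s$ and $t$, called \emph{roots}, which may coincide. A \emph{copy} of it in $G$ is its image under an isomorphism from $H$ to an induced subgraph of $G$. We use the same letters for a two-rooted graph and for a copy of it.

\begin{defn}[Avoidable and strongly avoidable copy]
Let $(H,s,t)$ be a copy in $G$. An \emph{extension} of it is a pair $(x,y)$ of distinct non-adjacent vertices such that $x$ is a private neighbor of $s$ and $y$ is a private neighbor of $t$. A component of $G-N[H]$ \emph{closes} the extension if it contains a neighbor of $x$ and a neighbor of $y$. The copy is:
\begin{itemize}
\item \emph{avoidable} if each of its extensions is closed by some component,
\item \emph{strongly avoidable} if it has no extension, or if one component closes all its extensions.
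\end{itemize}
\end{defn}

Unless other roots are specified, a path is rooted at its endpoints. By a \emph{family} we always mean a set of connected two-rooted graphs. A graph is \emph{$\cH$-free} if it contains no copy of a member of $\cH$. We use this term for sets of unrooted graphs as well.

\begin{defn}[Inherent family]
A family $\cH$ is \emph{inherent} if every graph is either $\cH$-free or contains an avoidable copy of a member of $\cH$. A graph for which this fails \emph{confines} $\cH$. A two-rooted graph is inherent if it forms an inherent family on its own.
\end{defn}

\subsection{Main results}

Bonamy, Defrain, Hatzel, and Thiebaut~\cite{BDHT} proved that every path is inherent. They remarked that no other structure seems to behave in this way, even if a family is allowed in place of a single graph, and asked whether there is an inherent family containing no path. (They left the meaning of avoidability open; the definition above was proposed in~\cite{beyond} in response.) For infinite families one can take a largest copy and arrange that it has no extension, so the question is of interest for finite families. We show that finite examples abound, and we determine which graph classes they define.

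\begin{thm}\label{thm:classes}
Let $\cA$ be a finite non-empty set of connected graphs. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a finite inherent family $\cH$ such that the $\cH$-free graphs are exactly the $\cA$-free graphs.
\item Some graph in $\cA$ is a tree.
\end{enumerate}
If (b) holds, then $\cH$ can be computed from $\cA$, in such a way that every graph that is not $\cA$-free contains a strongly avoidable copy of a member of $\cH$. If, moreover, $\cA$ contains no path, then $\cH$ contains no path and every member of $\cH$ has distinct roots.
\end{thm}

For claw-free graphs there is a particularly small family. Let $B_j$ be the tree obtained from a path $b_0b_1\ldots b_j$ by attaching two new leaves to $b_0$. Thus $B_1$ is the claw.

\begin{thm}\label{thm:five}
The following five two-rooted trees form an inherent family:
\[
(B_1,b_1,b_1),\quad (B_2,b_2,b_2),\quad (B_3,b_3,b_3),\quad (B_4,b_4,b_4),\quad (B_5,b_4,b_4).
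\]
\end{thm}

One may next hope to describe all the finite inherent families. Our main theorem says that there is no effective description.

\begin{thm}\label{thm:undecidable}
It is undecidable whether a given finite family is inherent. This remains true for families that contain no path and in which every member has distinct roots.
\end{thm}

The method behind Theorem~\ref{thm:classes} also applies to paths. Two induced $k$-vertex paths are \emph{shifts} of each other if they are the two $k$-vertex subpaths of an induced path with $k+1$ vertices. Gurvich, Krnc, Milani\v{c}, and Vyalyi~\cite{shifting} proved that every induced path can be shifted to an avoidable one. They asked whether polynomially many shifts suffice and can be found efficiently, and which graphs have strongly avoidable paths of a given length. We give the best possible kind of answer to both questions when the length may double.

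\begin{thm}\label{thm:paths}
Let $P$ be an induced $k$-vertex path in a graph $G$ of order $n$. Then at most $n-k$ shifts transform $P$ into a subpath of a strongly avoidable induced path with at most $2k$ vertices. This path and the shifts can be computed in time $O(n(n+|E(G)|))$.
\end{thm}

The running time does not depend on $k$. Some freedom in the length is necessary, by part~(a) of our last theorem. Part~(b) comes from the same construction and concerns families with a single member.

\begin{thm}\label{thm:geometry}
Let $k\ge 3$ and let $P=v_1\ldots v_k$ be a path.
\begin{enumerate}[(a)]
\item If $3$ divides $k$, then some graph contains a copy of $P$ but no strongly avoidable one.
\item Let $2\le m\le k-2$. Then $(P,v_1,v_{k-m})$ is not inherent if $k$ is even and $4\nmid m$, and also if $k\not\equiv 2$ and $m\equiv 2 \pmod 3$.
\end{enumerate}
\end{thm}

Two problems are not settled here. We do not know whether polynomially many shifts always lead to an avoidable path with exactly $k$ vertices, and we do not know whether inherence of a single two-rooted graph is decidable.

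\subsection{Related work}

Dirac~\cite{Dirac} proved that every chordal graph has a simplicial vertex. The existence of an avoidable vertex in every graph follows from work of Ohtsuki, Cheung, and Fujisawa~\cite{OCF}, and that of a strongly avoidable vertex from work of Berry and Bordat~\cite{BB}. Chv\'atal, Rusu, and Sritharan~\cite{CRS} treated paths in graphs without long induced cycles. Beisegel et al.~\cite{BCGMS} treated edges and conjectured the result of~\cite{BDHT}. The algorithm of~\cite{BDHT} finds an avoidable $k$-vertex path in time $O(n^{k+2})$.

Single two-rooted graphs are studied in~\cite{beyond}, where it is shown that a connected inherent one must be a tree of maximum degree at most~$3$. In the notation of Theorem~\ref{thm:geometry}(b), that paper proves non-inherence for $m=k-1$, for $m=1$ and $k\ge4$, and for the three pairs $(k,m)=(4,2),(5,3),(6,3)$. Theorem~\ref{thm:geometry}(b) covers a set of pairs of asymptotic density $37/72$. The recent paper~\cite{noninduced} develops the theory for subgraphs that need not be induced. It reports that paths rooted at their endpoints are still the only known connected inherent graphs in the induced setting, and that the decidability of inherence is open.

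We use several ideas from earlier work. Keeping a connected set away from the current copy, so that extensions can be closed through this set, is the approach of~\cite{CRS,BDHT,shifting}. Our additional step, Lemma~\ref{lem:shrink}, allows this set to be exchanged for a different one. The easy implication of Theorem~\ref{thm:classes} is a variant of the pendant extension method of~\cite{beyond}. Encoding tilings by local conditions on graphs is a standard way of proving undecidability; see, for example,~\cite{Braunfeld}. The graphs used for Theorem~\ref{thm:geometry} are classical objects of finite geometry~\cite{BVM}.

\subsection{Preliminary definitions and notation}

We identify a set of vertices with the subgraph that it induces. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. For a vertex $r$ of a graph $H$, we denote by $H^r$ the graph obtained by adding a new vertex adjacent only to $r$.

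We rely on two published theorems. The first is Witt's extension theorem (see~\cite[Chapter~7]{Taylor}). Let $Q$ be a quadratic form on a finite-dimensional space $V$, and suppose that its polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$ is non-degenerate. Then every $Q$-preserving linear bijection between two subspaces of $V$ extends to a $Q$-preserving linear bijection of $V$.

The second concerns tilings. A \emph{tile set} is a finite set, together with two binary relations specifying which tile may stand immediately to the right of, respectively above, which. A \emph{tiling} assigns a tile to each point of $\Z^2$ in accordance with these relations. It is \emph{periodic} if it is invariant under the translations by $(\ell,0)$ and $(0,\ell)$ for some $\ell\ge1$. Gurevich and Koryakov~\cite{GK} proved that it is undecidable whether a given tile set has a periodic tiling.

\subsection{Structure of the paper}

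Section~\ref{sec:fixed} contains the examples for Theorem~\ref{thm:geometry}; the later sections do not depend on it. In Section~\ref{sec:doubling} we give a sufficient condition for inherence and prove Theorems~\ref{thm:classes} and~\ref{thm:five}. Theorem~\ref{thm:undecidable} is proved in Section~\ref{sec:arbitrary}, and Theorem~\ref{thm:paths} in Section~\ref{sec:variable}. Section~\ref{sec:open} lists open problems.

\section{Paths of fixed length}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:geometry}. Let $k\ge3$, and let $p\in\{2,3\}$ be a prime not dividing $k+1$. Let $V=U\oplus W$ be a vector space over $\F_p$, where $U$ has a basis $v_1,\ldots,v_k$ and $W=\F_p^2$. Define a quadratic form on $V$ by
\[
Q\Big(\sum_{i=1}^k\lambda_iv_i+(\alpha,\beta)\Big)=\sum_{i=1}^k\lambda_i^2-\sum_{i=1}^{k-1}\lambda_i\lambda_{i+1}+
\begin{cases}\alpha\beta&\text{if }p=2,\\ \alpha^2+\beta^2&\text{if }p=3,\end{cases}
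\]
and let $B$ be its polar form. The matrix $M=(B(v_i,v_j))$ has $2$ on the diagonal, $-1$ next to the diagonal, and $0$ elsewhere. Its determinant is $k+1\neq0$. Hence $B$ is non-degenerate on $U$. It is also non-degenerate on $W=U^\perp$, and so on $V$.

Let $G_{k,p}$ be the graph whose vertices are the vectors $v\in V$ with $Q(v)=1$, taken up to sign. Two distinct vertices $u$ and $v$ are adjacent if $B(u,v)\ne0$. Then $P=v_1\ldots v_k$ is an induced path.

\begin{lem}\label{lem:transitive}
For every induced path $u_1\ldots u_k$ in $G_{k,p}$, some automorphism of $G_{k,p}$ maps $v_i$ to $u_i$ for all $i$.
\end{lem}

\begin{proof}
The non-zero elements of $\F_p$ are $\pm1$. We can therefore choose the signs of $u_2,\ldots,u_k$ one after another so that $B(u_i,u_{i+1})=-1$ for all $i$. Then $(B(u_i,u_j))=M$, so the $u_i$ are linearly independent. Since also $Q(u_i)=1$, the linear map $v_i\mapsto u_i$ preserves $Q$. Witt's theorem extends it to $V$, and the extension induces the required automorphism.
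\end{proof}

It is thus enough to examine $P$. The vertices of $G_{k,p}-N[P]$ are those lying in $W$. For $p=2$ there is only one, namely $z=(1,1)$. For $p=3$ there are two, $z_1=(1,0)$ and $z_2=(0,1)$, and they are non-adjacent.

Let $d_1,\ldots,d_k$ be the basis of $U$ dual to $v_1,\ldots,v_k$ with respect to $B$. For $i\le j$, the $(i,j)$ entry of $M^{-1}$ over the rationals is $i(k+1-j)/(k+1)$. Computing over the rationals and reducing modulo $p$, we get
\begin{equation}\label{eq:dual}
B(d_1,d_i)=\frac{k+1-i}{k+1},\qquad Q(d_i)=\frac{i(k+1-i)/2}{k+1}.
\end{equation}
For $p=2$ the last numerator is an integer, because $k$ is even.

Suppose that $w\in W$ satisfies $Q(d_i)+Q(w)=1$. Then $d_i+w$ is a vertex, and it is orthogonal to $v_j$ exactly when $j\neq i$. It can lie on $P$ only if $w=0$ and $i\in\{2,k-1\}$. In all other cases it is a private neighbor of $v_i$, and it is adjacent to a vertex $w'\in W$ exactly when $B(w,w')\ne0$.

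\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
(a) Take $p=3$. By~\eqref{eq:dual}, $Q(d_1)=Q(d_k)=0$ and $B(d_1,d_k)=1$. For $j\in\{1,2\}$ we have $B(d_1+z_j,d_k+z_j)=1+2=0$, so $(d_1+z_j,d_k+z_j)$ is an extension of $P$. The only component that closes it is $\{z_j\}$. Hence $P$ is not strongly avoidable, and by Lemma~\ref{lem:transitive} no copy of $P$ is.

(b) Put $i=k-m$, so that $2\le i\le k-2$. By Lemma~\ref{lem:transitive}, it suffices to find an extension $(x,y)$ of $(P,v_1,v_i)$ that no component closes. There are three cases.

Suppose that $k$ is even and $m$ is odd, and take $p=2$. Then $i$ is odd and $B(d_1,d_i)=0$. Choose $w,w'\in\{0,z\}$ so that $x=d_1+w$ and $y=d_i+w'$ are vertices. Since $B(z,z)=0$, the vertices $x$, $y$, and $z$ are pairwise non-adjacent, as required.

Suppose that $k$ is even and $m\equiv2\pmod4$, and take $p=2$. Then $B(d_1,d_i)=1$, and the values $Q(d_1)=k/2$ and $Q(d_i)=(k-m)/2$ differ modulo~$2$. Add $z$ to the one of $d_1,d_i$ on which $Q$ vanishes, and add $(1,0)$ to the other. This gives private neighbors $x$ and $y$ with $B(x,y)=1+1=0$. The one obtained by adding $z$ is not adjacent to $z$.

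Suppose that $k\not\equiv2$ and $m\equiv2\pmod3$, and take $p=3$. Then $B(d_1,d_i)=Q(d_i)=0$. Put $y=d_i+z_2$. If $k\equiv0\pmod 3$, then $Q(d_1)=0$ and we put $x=d_1+z_1$. Otherwise $Q(d_1)=1$ and we put $x=d_1$. In both cases $B(x,y)=0$. The only neighbor of $y$ outside $N[P]$ is $z_2$, which is not adjacent to $x$.
\end{proof}

\section{Doubling families}\label{sec:doubling}

In this section we prove Theorems~\ref{thm:classes} and~\ref{thm:five} by means of the following condition.

\begin{defn}[Doubling family]
A family $\cH$ is \emph{doubling} if, for every $(H,s,t)\in\cH$ and every $r\in\{s,t\}$, at least one of the following holds:
\begin{itemize}
\item $H^r$ is isomorphic to the underlying graph of a member of $\cH$;
\item $H^r$ contains two anticomplete copies of members of $\cH$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:doubling}
Let $\cH$ be a doubling family. Then every graph is either $\cH$-free or contains a strongly avoidable copy of a member of $\cH$. In particular, $\cH$ is inherent.
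\end{thm}

A \emph{region} of a graph $G$ is a pair $(X,C)$, where $X\subseteq V(G)$ is connected or empty and $C$ is a component of $G-N[X]$. Thus $X$ is anticomplete to $C$, and every vertex outside $C$ that has a neighbor in $C$ also has a neighbor in $X$.

\begin{lem}\label{lem:close}
Let $(X,C)$ be a region of $G$ and let $(H,s,t)$ be a copy contained in $C$. If neither root has a private neighbor in $C$, then the copy is strongly avoidable in $G$.
\end{lem}

\begin{proof}
Every private neighbor of a root lies outside $C$ and has a neighbor in $C$, so it has a neighbor in $X$. If $X$ is empty, there is therefore no extension. Otherwise $X$ is connected and anticomplete to $H$, so it lies in one component of $G-N[H]$. That component closes every extension.
\end{proof}

The next lemma says that a region with room for two anticomplete copies can be made smaller. We cannot choose which of the two copies survives.

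\begin{lem}\label{lem:shrink}
Let $(X,C)$ be a region of $G$, and let $H_1,H_2\subseteq C$ be non-empty, connected, and anticomplete. Then there are a region $(X',C')$ and an index $i\in\{1,2\}$ such that
\[
H_i\subseteq C'\subseteq C\setminus N[H_{3-i}].
\]
They can be found in linear time.
\end{lem}

\begin{proof}
Let $D$ be the component of $G-N[H_1]$ containing $H_2$. If $D\subseteq C$, take $(X',C')=(H_1,D)$ and $i=2$.

Suppose that $D\not\subseteq C$. Since $D$ is connected and meets $C$, it contains a vertex outside $C$ with a neighbor in $C$. This vertex has a neighbor in $X$. As $X$ is connected and disjoint from $N[H_1]$, it follows that $X\subseteq D$. The set $H_1$ is anticomplete to $D$, so it lies in a component $C'$ of $G-N[D]$. The set $C'$ is connected, meets $C$, and avoids $N[X]$; hence $C'\subseteq C$. It also avoids $N[H_2]$, since $H_2\subseteq D$. So we can take the region $(D,C')$ and $i=1$.

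The construction requires computing at most two components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Suppose that $G$ is not $\cH$-free. Among all regions $(X,C)$ such that $C$ is not $\cH$-free, choose one with $|C|$ minimum. There is such a region with $X=\emptyset$, because the members of $\cH$ are connected. By Lemma~\ref{lem:shrink}, $C$ does not contain two anticomplete copies of members of $\cH$.

Let $(H,s,t)$ be a copy in $C$ of a member of $\cH$, with as many vertices as possible. If a root $r$ had a private neighbor in $C$, then $C$ would contain a copy of $H^r$. As $\cH$ is doubling, this would give either a larger copy of a member or two anticomplete copies, and both are impossible. By Lemma~\ref{lem:close}, $(H,s,t)$ is strongly avoidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
For $j\le4$, adding a leaf at the root of $B_j$ gives $B_{j+1}$. Adding a leaf at the vertex $b_4$ of $B_5$ gives a tree with two anticomplete claws, centered at $b_0$ and at $b_4$. So the family is doubling.
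\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Suppose first that $\cA$ contains a tree $T$. Form a tree from two disjoint copies of $T$ by adding a vertex $w_1$ adjacent to one vertex of each copy, and a vertex $w_0$ adjacent only to $w_1$. Number its vertices $w_0,w_1,\ldots,w_r$ so that every $w_i$ with $i\ge1$ has exactly one earlier neighbor, called its \emph{parent}. Let $T_i$ be the subtree on $w_0,\ldots,w_i$.

For each $A\in\cA$ choose vertices $a$ and $b$ of $A$, distinct unless $A$ has only one vertex. For $0\le i,j\le r$, let $A(i,j)$ be obtained from disjoint copies of $A$, $T_i$, and $T_j$ by identifying the vertex $w_0$ of the first tree with $a$ and that of the second tree with $b$. If $i,j<r$, root $A(i,j)$ at the parent of $w_{i+1}$ in the first tree and at the parent of $w_{j+1}$ in the second. Let
\[
\cD(\cA)=\{A(i,j) : A\in\cA,\ 0\le i,j<r\}.
\]
Adding a leaf at a root of $A(i,j)$ gives $A(i+1,j)$ or $A(i,j+1)$. This graph either underlies a member or contains $T_r$, and hence two anticomplete copies of $T=T(0,0)$. So $\cD(\cA)$ is doubling, and Theorem~\ref{thm:doubling} applies to it.

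Since $A(0,0)=A$ and each $A(i,j)$ contains a copy of $A$, a graph is $\cD(\cA)$-free if and only if it is $\cA$-free. If $A$ is not a path, then neither is $A(i,j)$, and its roots are distinct. This proves that (b) implies (a), along with the additional assertions.

Now suppose that $\cA$ contains no tree, and let $\cH$ be a finite family defining the same class. Then $\cH$ is non-empty. All trees are $\cA$-free, so every member of $\cH$ has a cycle. Let $h$ be the largest order of a member. Take any member and make each of its vertices the root of a new tree of depth $h$, in which every vertex of depth less than $h$ has $h+1$ children. We claim that the resulting graph $G$ confines $\cH$.

Let $(H,s,t)$ be a copy in $G$ of a member of $\cH$. It has a cycle and hence a vertex of depth $0$, so all its vertices have depth less than $h$. We can therefore choose distinct vertices $x,y\notin H$ such that $x$ is a child of $s$ and $y$ is a child of $t$. Since $H$ is connected, the subtrees rooted at $x$ and at $y$ are disjoint from $H$, and hence from each other. They are joined to the rest of $G$ only by the edges $sx$ and $ty$. Thus $(x,y)$ is an extension that no component closes.
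\end{proof}

\section{Arbitrary finite families}\label{sec:arbitrary}

This section is devoted to Theorem~\ref{thm:undecidable}. We impose two kinds of conditions on a confining graph. Including $(H,s,t)$ in a family requires the root $s$ of every copy to have a private neighbor. Including all of $\cD(\cA)$ forbids the graphs in $\cA$, by Theorem~\ref{thm:classes}. Together, these conditions are enough to describe a tiled torus.

Fix a tile set and a tile $\tau_1$ in it. It is undecidable whether some periodic tiling uses $\tau_1$, since otherwise we could decide the existence of a periodic tiling by trying each tile. We construct a family that is confined by some graph exactly when such a tiling exists.

A \emph{color} is a pair $(\tau,p)$, where $\tau$ is a tile and $p\in(\Z/4\Z)^2$. Number the colors $1,\ldots,q$, with $(\tau_1,(0,0))$ as color~$1$. A \emph{colored graph} is a graph with a color on each vertex. If adjacent vertices $v$ and $w$ have colors $(\tau,p)$ and $(\tau',p+d)$, we call $w$ a \emph{$d$-neighbor} of $v$. Put $e_1=(1,0)$ and $e_2=(0,1)$. A colored graph is \emph{good} if it satisfies the following conditions.
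\begin{enumerate}[(G1)]
\item If $w$ is a $d$-neighbor of $v$, then $d\in\{\pm e_1,\pm e_2\}$, and the tile of $w$ may stand next to the tile of $v$ in direction $d$.
\item No vertex has two $d$-neighbors for the same $d$.
\item If $w$ is an $e_2$-neighbor of an $e_1$-neighbor of $v$, and $w'$ is an $e_1$-neighbor of an $e_2$-neighbor of $v$, then $w=w'$.
\end{enumerate}
A colored graph is good if and only if all its induced subgraphs with at most five vertices are good.

\begin{lem}\label{lem:torus}
If some periodic tiling uses $\tau_1$, then there is a good colored graph that is $4$-regular, is triangle-free, and has a vertex of color~$1$. Conversely, if some good colored graph has minimum degree at least $4$ and a vertex of color~$1$, then some periodic tiling uses $\tau_1$.
\end{lem}

\begin{proof}
Given a tiling with period $\ell$, translate it so that $\tau_1$ is at the origin. Take the toroidal grid on $(\Z/4\ell\Z)^2$, and color each vertex by its tile and its position modulo~$4$.

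Conversely, (G1) and (G2) imply that in a good graph of minimum degree at least $4$, every vertex $v$ has exactly one $d$-neighbor $\rho_d(v)$ for each $d\in\{\pm e_1,\pm e_2\}$. The map $\rho_{-d}$ is inverse to $\rho_d$, and $\rho_{e_1}$ commutes with $\rho_{e_2}$ by (G3). Let $v$ have color~$1$, and assign to $(i,j)\in\Z^2$ the tile of $\rho_{e_1}^i\rho_{e_2}^j(v)$. This is a tiling by (G1). It is periodic because permutations of a finite set have finite order.
\end{proof}

We represent colors by adjacency to a fixed graph. Let $S$ consist of a clique $\{a_0,\ldots,a_q\}$ and, for each $i\in\{0,\ldots,q\}$, of $i+2$ further vertices that form a clique with $a_i$ and have no other neighbors. Every vertex of $S$ lies in a triangle. The vertices $a_i$ are the cut vertices of $S$ and have distinct degrees, so every automorphism of $S$ fixes each of them.

For $0\le i\le q$, let $S_i$ be obtained from $S$ by adding leaves $c_1,\ldots,c_i$, where $c_j$ is adjacent to $a_j$. For $1\le i\le q$ and $0\le j\le3$, let $R_{i,j}$ be obtained from $S$ by attaching a path $a_ic_iv$ at $a_i$ and then $j$ leaves at $v$. Let $\cR$ be the family consisting of:
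\begin{enumerate}[(R1)]
\item $(S_{i-1},a_i,a_0)$ for $1\le i\le q$;
\item $(S_q,c_1,a_0)$;
\item $(R_{i,j},v,a_0)$ for $1\le i\le q$ and $0\le j\le3$.
\end{enumerate}

In a graph with a specified copy of $S_q$, a \emph{cell of color $i$} is a private neighbor of $c_i$ with respect to this copy. Let $\cA$ consist of the following graphs:
\begin{enumerate}[(A1)]
\item all connected graphs obtained from $S_q$ by adding a set $Y$ of at most five vertices, anticomplete to $S$, such that either some vertex of $Y$ is not a cell, or $Y$ consists of cells and induces a colored graph that is not good;
\item one tree with more than $|V(S_q)|$ vertices of degree at least~$6$.
\end{enumerate}
The set $\cA$ is finite, contains a tree, and contains no path. We put
\[
\cH=\cR\cup\cD(\cA).
\]
This is a finite family, computable from the tile set and $\tau_1$. It contains no path, and all its members have distinct roots.

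\begin{lem}\label{lem:sound}
If some graph confines $\cH$, then some periodic tiling uses $\tau_1$.
\end{lem}

\begin{proof}
Let $G$ confine $\cH$. Since $\cD(\cA)$ is inherent, $G$ is $\cD(\cA)$-free, and so it is $\cA$-free. But $G$ is not $\cH$-free. Hence it contains a member of $\cR$, and in particular a copy of $S$.

No copy of a member of $\cR$ is avoidable, so every such copy has an extension. Applying this to (R1) for $i=1,\ldots,q$ in turn, we enlarge the copy of $S$ to a copy of $S_q$. Fix this copy, and let $\Gamma$ be the colored graph induced by all its cells. By (R2), there is a cell of color~$1$. Any set of cells induces a connected graph together with $S_q$. So, by (A1), any at most five cells induce a good graph, and therefore $\Gamma$ is good.

Let $v$ be a cell, say of color $i$. Then $S$, $c_i$, and $v$ induce a copy of $R_{i,0}$. Applying (R3) for $j=0,1,2,3$ in turn, we find four distinct neighbors of $v$, each anticomplete to $S$. Let $x$ be one of them. It lies outside $S_q$, and $S_q$ together with $Y=\{v,x\}$ induces a connected graph. This graph is not in $\cA$, so $x$ is a cell. Thus $\Gamma$ has minimum degree at least~$4$, and Lemma~\ref{lem:torus} applies.
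\end{proof}

\begin{lem}\label{lem:complete}
If some periodic tiling uses $\tau_1$, then some graph confines $\cH$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a $4$-regular triangle-free good graph as in Lemma~\ref{lem:torus}. Build $G$ from the disjoint union of $S_q$ and $\Gamma$ by joining each $c_i$ to all vertices of $\Gamma$ of color $i$, and by adding a leaf $y$ at $a_0$. Since $G$ contains $S$, it is not $\cH$-free.

\medskip
\noindent\textbf{Claim 1.} Every isomorphism from $S$ to an induced subgraph of $G$ has image $S$ and fixes $a_0,\ldots,a_q$.

\begin{proof}
The graph $\Gamma$ is triangle-free, and by (G1) its adjacent vertices have different colors. Hence all triangles of $G$ lie in $S$. Since every vertex of $S$ lies in a triangle, the isomorphism maps $S$ into $S$. It is therefore an automorphism of $S$.
\end{proof}

For $i\ge1$, the only neighbor of $a_i$ outside $S$ is $c_i$. So every copy in $G$ of a graph listed in (R1)--(R3) or (A1) uses the vertex $c_i$ of $G$ in the role of $c_i$, whenever that graph has such a vertex. Moreover, the vertices of $G$ anticomplete to $S$ are exactly those of $\Gamma$. In particular, none of these copies contains $y$.

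\medskip
\noindent\textbf{Claim 2.} The graph $G$ is $\cA$-free.

\begin{proof}
In a copy of a graph from (A1), the set $Y$ would lie in $\Gamma$. Its vertices would then be cells, with the same colors as in $\Gamma$, and they would induce a good graph, contrary to (A1). The tree in (A2) does not occur because all vertices of $G$ outside $S_q$ have degree at most~$5$.
\end{proof}

By Claim~2, the only copies of members of $\cH$ in $G$ are copies of members of $\cR$. In each of them $y$ is a private neighbor of the second root $a_0$. The first root has a private neighbor $x$ as well:
\begin{itemize}
\item For (R1), take $x=c_i$.
\item For (R2), take a vertex of $\Gamma$ of color~$1$.
\item For (R3), the root $v$ is a vertex of $\Gamma$ of color $i$, and the $j$ leaves are neighbors of $v$ in $\Gamma$. As $j\le 3$, the root has another neighbor $x$ in $\Gamma$. It is not adjacent to the leaves, since $\Gamma$ is triangle-free. It is not adjacent to $c_i$, since its color differs from that of $v$.
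\end{itemize}
The only neighbor of $y$ is $a_0$. Hence $(x,y)$ is an extension, and no component closes it. So no copy of a member of $\cH$ is avoidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the family $\cH$ is inherent if and only if no periodic tiling uses $\tau_1$.
\end{proof}

Whether a given graph confines a given finite family can be checked by exhaustive search. We therefore obtain the following.

\begin{cor}
There is no computable function $f$ such that every non-inherent family whose members have at most $h$ vertices is confined by a graph with at most $f(h)$ vertices.
\end{cor}

\begin{rem}
Theorem~\ref{thm:undecidable} depends little on how avoidability is defined. The proof uses only that strongly avoidable copies are avoidable, and that a copy is not avoidable if it has an extension $(x,y)$ with $y$ of degree~$1$. It applies to every notion of avoidability with these two properties.
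\end{rem}

\section{Paths of variable length}\label{sec:variable}

The paths with $k,k+1,\ldots,2k$ vertices form a doubling family, because a path with $2k+1$ vertices contains two anticomplete $k$-vertex paths. To prove Theorem~\ref{thm:paths} we make the argument of Section~\ref{sec:doubling} algorithmic; see Procedure~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{\label{alg:main}\textsc{GrowAndShift}$(G,P)$}
\begin{algorithmic}[1]
\Require a graph $G$ and an induced $k$-vertex path $P$ in $G$
\Ensure shifts that move $P$ into a strongly avoidable path $L$ with at most $2k$ vertices
\State $X\gets\emptyset$, \ $C\gets$ the component of $G$ containing $P$
\Loop
\State $L\gets P$
\While{$L$ has at most $2k$ vertices and an endpoint of $L$ has a private neighbor in $C$}
\State add one such neighbor to $L$
\EndWhile
\If{$L$ has at most $2k$ vertices}
\State \Return $L$ and the shifts made so far
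\EndIf
\State $H_1\gets$ the first $k$ vertices of $L$, \ $H_2\gets$ the last $k$ vertices of $L$
\State compute $(X',C')$ and $i$ as in Lemma~\ref{lem:shrink}
\State shift $P$ along $L$ to $H_i$
\State $(X,C)\gets(X',C')$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
At the start of each iteration of the outer loop, $(X,C)$ is a region and $P\subseteq C$. The path $L$ is always induced, contains $P$, and lies in $C$. If $L$ is returned, then it is strongly avoidable by Lemma~\ref{lem:close}.

An iteration that does not return makes at most $k+1$ shifts. It also removes at least $k+1$ vertices from $C$, since $N[H_{3-i}]$ contains $H_{3-i}$ and the middle vertex of $L$. As $k\le|C|\le n$ throughout, the procedure stops after at most $n$ iterations and makes at most $n-k$ shifts.

Each iteration can be carried out in linear time. While growing $L$, we keep for every vertex the number of its neighbors in $L$. An endpoint with no private neighbor in $C$ cannot acquire one as $L$ grows, so each adjacency list needs to be scanned only a bounded number of times. The remaining steps take linear time by Lemma~\ref{lem:shrink}. A shift is recorded by naming the vertex added and the vertex removed.
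\end{proof}

When certain cycle lengths are absent, we can end with a path that has exactly $k$ vertices.

\begin{cor}\label{cor:exact}
Let $k\ge2$, and let $G$ be a graph of order $n$ with no induced cycle of length in $\{k+2,\ldots,2k+1\}$. Then every induced $k$-vertex path can be transformed into an avoidable one by at most $(k+1)n$ shifts, which can be computed in polynomial time.
\end{cor}

\begin{proof}
We again maintain a region $(X,C)$ such that $C$ contains the current path $P$. It suffices to show that within $k+1$ shifts we can either reach an avoidable path or make $C$ smaller. Grow $L$ as in Procedure~\ref{alg:main}. If $L$ reaches $2k+1$ vertices, continue as in that procedure.

Otherwise, use at most $k$ shifts to move $P$ to an end of $L$. Write $P=p_1\ldots p_k$, where $p_k$ is an endpoint of $L$. If $P$ is avoidable, stop. If not, let $(x,y)$ be an extension of $P$ that no component closes, with $y$ adjacent to $p_k$. Since $k\ge2$, the vertex $y$ is not on $L$.

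Suppose that $y\in C$. Then $y$ has a neighbor in $L-P$, since $L$ cannot be extended within $C$. The neighbor closest to $P$ along $L$ gives an induced cycle of length between $k+2$ and $2k+1$, a contradiction. So $y\notin C$, and $y$ has a neighbor in $X$. The component of $G-N[P]$ containing $X$ does not close $(x,y)$, so $x$ has no neighbor in $X$, and thus $x\in C$.

Shift $P$ to $P'=xp_1\ldots p_{k-1}$. This path is anticomplete to the connected set $X'=X\cup\{y\}$. The component of $G-N[X']$ containing $P'$ lies in $C\setminus\{p_k\}$, so we have a smaller region. All these steps take polynomial time.
\end{proof}

\section{Open problems}\label{sec:open}

The following questions remain.
\begin{enumerate}
\item Is inherence decidable for a single two-rooted graph~\cite{noninduced}? Is it decidable for finite families of trees? Our reduction uses an unbounded number of members, many of which contain triangles.

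\item What is the smallest size of a non-empty inherent family containing no path? By Theorem~\ref{thm:five} it is at most five.

\item Can $2k$ be replaced by $(1+\varepsilon)k$ in Theorem~\ref{thm:paths}, for large $k$ and with polynomial bounds? The question of~\cite{shifting} about avoidable paths with exactly $k$ vertices is also open. By Corollary~\ref{cor:exact}, it concerns only graphs with an induced cycle of length between $k+2$ and $2k+1$.

\item For which $k$ does every graph with an induced $k$-vertex path have a strongly avoidable one? This holds for $k=1$ and fails for all multiples of~$3$.
\end{enumerate}

\end{document}
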